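\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\ad{\mathrm{ad}}
\newcommand\cF{\mathcal{F}}
\newcommand\Dl{\Delta}
\newcommand\lm{\lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{On the radical theorem for axial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khasraw, McInroy and Shpectorov determined when the radical of a primitive axial algebra equals the radical of a Frobenius form. We prove their theorem in a few lines, using one self-adjoint operator for each axis, and we use the same operator to shorten their treatment of sum decompositions.
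\end{abstract}

\section{Introduction}

Axial algebras, defined by Hall, Rehren and Shpectorov \cite{hrs}, are commutative algebras generated by idempotents, called axes, which act diagonalisably and obey a fusion law. They include the Matsuo algebras of $3$-transposition groups and the Griess algebra of the Monster.

Their structure theory begins with the paper \cite{kms} of Khasraw, McInroy and Shpectorov. Among the ideals of an algebra $A$ which avoid a generating set $X$ of primitive axes, there is a largest one, the \emph{radical} $R(A,X)$. If $A$ has a \emph{Frobenius form}, that is, a bilinear form with $(uv,w)=(u,vw)$, then we also have the radical $A^\perp$ of the form. The main theorem of \cite{kms} compares the two.

\begin{theorem*}
For any Frobenius form on a primitive axial algebra $(A,X)$, we have $R(A,X)\subseteq A^\perp$. Equality holds if and only if $(a,a)\neq 0$ for every $a\in X$.
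\end{theorem*}

This reduces the calculation of the radical to linear algebra, and it is used in this way in, for example, \cite{guide, flip}. Our aim is to give a simpler proof, for every field and fusion law and in any dimension.

The sufficiency of the condition $(a,a)\neq 0$ goes back to \cite[Proposition 2.7]{jordan}, and the full theorem is in \cite[Section 4]{kms}. These proofs have four ingredients: an ideal is the direct sum of its eigenspaces for an axis; distinct eigenspaces are orthogonal; the form is symmetric, which is quoted from \cite{hrs}; and orthogonality passes from the axes to their products, by induction on length. The same method is used by Mamontov, Shpectorov and Zhelyabin \cite{msz}, who show that the Jacobson radical lies between $R(A,X)$ and $A^\perp$, and by Rowen \cite{rowen}, who replaces the form with an abstract orthogonality relation.

We keep the outline from \cite{jordan}, showing that the radical is orthogonal first to $X$ and then to $A$, but we need none of these four ingredients. The projection $p_a$ of $A$ onto an axis $a$ is a polynomial in multiplication by $a$, so it preserves ideals and it is self-adjoint. Writing $R=R(A,X)$ and moving $p_a$ across the form, we get
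\[
(R,a)=(p_a(R),a)=0 \qquad\mbox{and}\qquad (a,A)=(a,p_a(A))=\FF\,(a,a).
\]
Since the orthogonal space of an ideal is an ideal, the first equation gives the inclusion and the second gives the criterion for equality. The polynomial itself is classical Lagrange interpolation. It lies behind the first ingredient above, and it appears explicitly in \cite[Section 2]{rowen}, where it is used to obtain the eigenspace decomposition. The saving comes from applying it directly to the form.

The operator $p_a$ also leads to a short proof of the theorem in \cite[Section 5]{kms} that a sum decomposition yields a decomposition into axial subalgebras which is independent of the generating axes. We obtain the independence from an explicit formula.

\begin{theorem*}
If $A=\sum_{i\in J}A_i$ is a sum decomposition of a primitive axial algebra $(A,X)$, then the axes lying in $A_i$ generate $A_i^2$, and $A=\sum_{i\in J}A_i^2$.
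\end{theorem*}

Section \ref{sec:axial} contains the definitions and the one lemma that we need. The main theorem is proved in Section \ref{sec:radical}. The remaining two sections are supplementary: Section \ref{sec:sums} deals with sum decompositions, and Section \ref{sec:graph} condenses the argument of \cite{kms} for splitting an algebra along its non-annihilating graph. None of our proofs depends on a result from the cited papers.

\section{Axial algebras}\label{sec:axial}

\subsection{Fusion laws and axes}

Let $A$ be a commutative algebra over a field $\FF$. It need not be associative, unital or finite-dimensional. For $a\in A$, we write $\ad_a$ for the map $u\mapsto au$ and $A_\lm(a)$ for its $\lm$-eigenspace. The span of a subset $Y$ is $\la Y\ra$ and the subalgebra it generates is $\la\la Y\ra\ra$. For subspaces $U$ and $V$, we let $UV$ be the span of all products $uv$ with $u\in U$ and $v\in V$, and we put $U^2=UU$.

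By a \emph{fusion law} we mean a finite set $\cF\subseteq\FF$ containing $1$, with a subset $\lm\star\mu=\mu\star\lm$ of $\cF$ specified for all $\lm,\mu\in\cF$.

\begin{definition}
A non-zero idempotent $a\in A$ is an \emph{axis} for $\cF$ if
\[
A=\bigoplus_{\lm\in\cF}A_\lm(a)
\qquad\mbox{and}\qquad
A_\lm(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lm\star\mu}A_\nu(a)
\]
for all $\lm,\mu\in\cF$. It is \emph{primitive} if, in addition, $A_1(a)=\la a\ra$. We call $(A,X)$ an \emph{axial algebra} when $X$ is a set of axes for $\cF$ and $A=\la\la X\ra\ra$, and a \emph{primitive} axial algebra when all these axes are primitive.
\end{definition}

\subsection{The projection onto an axis}

For a primitive axis $a$, define
\[
p_a:=\prod_{\lm\in\cF\setminus\{1\}}\frac{\ad_a-\lm}{1-\lm}.
\]

\begin{lemma}\label{projection}
We have $p_a(a)=a$ and $p_a(I)=I\cap\la a\ra$ for every ideal $I$ of $A$. In particular, $p_a(I)=0$ if and only if $a\notin I$.
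\end{lemma}

\begin{proof}
The factors of $p_a$ commute, each of them fixes $a$, and the one indexed by $\lm$ kills $A_\lm(a)$. So $p_a$ fixes $a$ and maps $A$ into $A_1(a)=\la a\ra$. Each factor also maps $I$ into $I$. Hence $p_a(I)\subseteq I\cap\la a\ra$, with equality as $p_a$ is the identity on $\la a\ra$.
\end{proof}

\section{The radical and the Frobenius form}\label{sec:radical}

In this section, $(A,X)$ is a primitive axial algebra.

\subsection{The two radicals}

Let $R$ be the sum of all ideals disjoint from $X$. By Lemma \ref{projection}, each $p_a$ with $a\in X$ kills all of these ideals. So it kills $R$, and $R$ too is disjoint from $X$.

\begin{definition}
This largest ideal disjoint from $X$ is the \emph{radical} $R=R(A,X)$.
\end{definition}

\begin{definition}
A bilinear form $(\cdot,\cdot)\colon A\times A\to\FF$ is a \emph{Frobenius form} if $(uv,w)=(u,vw)$ for all $u,v,w\in A$. Its \emph{radical} is $A^\perp:=\{u\in A:(u,A)=0\}$.
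\end{definition}

Here, a subspace in one argument of the form stands for the set of all the resulting values. The zero form is excluded in \cite{kms}, but we have no need to exclude it.

\begin{theorem}\label{main}
For any Frobenius form on $A$, we have $R\subseteq A^\perp$. Equality holds if and only if $(a,a)\neq 0$ for every $a\in X$.
\end{theorem}

\begin{proof}
Let $a\in X$. Since $(au,v)=(ua,v)=(u,av)$ and $p_a$ is a polynomial in $\ad_a$, we have $(p_a(u),v)=(u,p_a(v))$ for all $u,v\in A$. Lemma \ref{projection} now gives
\begin{align}
(R,a)&=(R,p_a(a))=(p_a(R),a)=0,\label{eq:R}\\
(a,A)&=(p_a(a),A)=(a,p_a(A))=\FF\,(a,a).\label{eq:A}
\end{align}
The subspace $K:=\{v\in A:(R,v)=0\}$ is an ideal, as $(R,wv)=(Rw,v)\subseteq(R,v)$ for all $v,w\in A$. It contains $X$ by \eqref{eq:R}. Hence $K=A$, which says that $R\subseteq A^\perp$.

Likewise, $A^\perp$ is an ideal, as $(uw,A)=(u,wA)\subseteq(u,A)$. So it equals $R$ exactly when it is disjoint from $X$. By \eqref{eq:A}, this means that $(a,a)\neq0$ for every $a\in X$.
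\end{proof}

\subsection{Two consequences of the proof}

The same argument describes $A^\perp$ when some axes have $(a,a)=0$.

\begin{corollary}
For any Frobenius form on $A$, the radical $A^\perp$ is the largest ideal disjoint from $X':=\{a\in X:(a,a)\neq 0\}$.
\end{corollary}

\begin{proof}
Certainly $A^\perp$ is disjoint from $X'$. If $I$ is any ideal disjoint from $X'$, then $(I,a)=(p_a(I),a)=(I\cap\la a\ra,a)=0$ for all $a\in X$. So the ideal $\{v\in A:(I,v)=0\}$ contains $X$, and hence $I\subseteq A^\perp$.
\end{proof}

We can also see which hypotheses matter. The proof only requires that no proper ideal contains $X$, and that each $a\in X$ is a non-zero idempotent for which some polynomial $f$ satisfies $f(1)=1$ and $f(\ad_a)(A)\subseteq\la a\ra$. In finite dimension, there is such an $f$ whenever the characteristic polynomial of $\ad_a$ is $(t-1)g(t)$ with $g(1)\neq0$. Indeed, $A_1(a)=\la a\ra$ in this case, and $f=g/g(1)$ works by the Cayley--Hamilton theorem. So Theorem \ref{main} holds for such idempotents too, even if their adjoints are not diagonalisable.

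\section{Sum decompositions}\label{sec:sums}

\begin{definition}
A family $(A_i)_{i\in J}$ of subalgebras is a \emph{sum decomposition} of $A$ if together they generate $A$ and $A_iA_j=0$ whenever $i\neq j$.
\end{definition}

The span of such a family is closed under multiplication, so it is all of $A$. We may therefore write $A=\sum_{i\in J}A_i$. It follows that $AA_i=A_i^2\subseteq A_i$, and so every summand is an ideal.

In \cite[Section 5]{kms}, the axes are placed in the summands by studying the annihilator of $A$ and writing an idempotent as a sum of idempotents. Instead, we use the observation from \cite[Lemma 3.4]{msz} that, when $A$ is a sum of ideals, each primitive axis lies in one of them. This is immediate from Lemma \ref{projection}.

\begin{theorem}\label{sums}
Let $A=\sum_{i\in J}A_i$ be a sum decomposition of a primitive axial algebra $(A,X)$ and put $B_i:=\la\la X\cap A_i\ra\ra$. Then the $B_i$ form a sum decomposition of $A$, and $B_i=A_i^2$. In particular, $B_i$ is the same for all generating sets $X$ of primitive axes.
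\end{theorem}

\begin{proof}
For $a\in X$, the map $p_a$ is non-zero, so it is non-zero on some ideal $A_i$, and then $a\in A_i$ by Lemma \ref{projection}. Thus the $B_i$ generate $A$. As $B_i\subseteq A_i$, they form a sum decomposition, and in particular they span $A$. Therefore
\[
A_i^2\subseteq A_iA=A_iB_i\subseteq AB_i=B_i^2\subseteq B_i.
\]
Conversely, $A_i^2$ is a subalgebra containing every idempotent of $A_i$, so it contains $B_i$.
\end{proof}

\section{The non-annihilating graph}\label{sec:graph}

For completeness, we finish with the last decomposition theorem of \cite{kms}, which extends a result of Hall, Segev and Shpectorov \cite{hss} on algebras of Jordan type. Here the axes need not be primitive.

\begin{definition}
Let $(A,X)$ be an axial algebra. Joining distinct $a,b\in X$ whenever $ab\neq0$ gives the \emph{non-annihilating graph} $\Dl(X)$. We call $(A,X)$ \emph{slender} if $A$ is spanned by the elements $\ad_{a_1}\cdots\ad_{a_k}(a_0)$ with $k\geq0$ and $a_0,\dots,a_k\in X$. A fusion law containing $0$ is \emph{Seress} if $0\star\lm\subseteq\{\lm\}$ for each of its elements $\lm$.
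\end{definition}

The idea below is that of \cite[Section 6]{kms}, and the commutation of adjoints is Seress's Lemma \cite[Proposition 3.9]{hrs}. Our only change is to compute directly with two components at a time, which avoids quasi-ideals and the induction on the number of components.

\begin{theorem}
Suppose that the fusion law of the axial algebra $(A,X)$ is Seress. Let $X_i$, $i\in J$, be the connected components of $\Dl(X)$ and put $B_i:=\la\la X_i\ra\ra$. If at most one $(B_i,X_i)$ fails to be slender, then the $B_i$ form a sum decomposition of $A$.
\end{theorem}

\begin{proof}
The $B_i$ generate $A$, so we need only show that $B_iB_j=0$ for $i\neq j$. By symmetry, we may take $B_i$ to be slender. Let $v\in B_j$ and $a\in X_i$. As the law is Seress, $A_0(a)$ is a subalgebra. It contains $X_j$, and so $av=0$. Again by the Seress property, $\ad_v$ preserves every eigenspace of $\ad_a$, and hence commutes with $\ad_a$. For $a_0,\dots,a_k\in X_i$, we conclude that
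\[
\ad_v\,\ad_{a_1}\cdots\ad_{a_k}(a_0)=\ad_{a_1}\cdots\ad_{a_k}(va_0)=0.
\]
Thus $vB_i=0$.
\end{proof}

\end{document}
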